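# Thermal Fluctuations at Weak Coupling: Exact Phase Mixing and Percolation Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a real scalar field in a degenerate double well on the cubic lattice, in three or more dimensions, in contact with a heat bath. In the limit of weak coupling we determine exactly the fraction of the volume in the opposite phase, the parameters at which that phase percolates, and the time at which it begins to do so. The formulas are proved and contain no fitted constant. They show that percolation and symmetry restoration are distinct transitions: percolation sets in when the order parameter falls to the critical level of the massless free field, which is strictly positive. The equilibrium result extends to every confining polynomial potential.

&nbsp;

An ordered ferromagnet fills with reversed domains as it is heated. Eventually these domains join into an infinite cluster, and eventually the magnetization vanishes. In the planar Ising model the two events occur at the same temperature [1]. In three dimensions simulations place percolation first [2], and this order has been proved in sufficiently high dimensions [3].

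For a continuous order parameter in three dimensions, Gleiser, Heckler and Kolb (GHK) described the reversed domains as a gas of subcritical bubbles [4]; see also Ref. [5]. With one fitted constant they reproduced the measured volume fraction up to the vicinity of the transition. They argued that the bubbles percolate at the fraction $0.311$ of independent site percolation, and that the symmetry is restored at that same point.

Here we ask whether the volume fraction and the percolation point can be computed from the field theory itself, with no model for the bubbles. We show that at weak coupling they can, both in and out of equilibrium. The order parameter that appears is the familiar Hartree one. Its tadpole shift is the usual lattice counterterm [6], and the leading location of the ordering transition is accessible to classical methods [7]. What we add is the exact location of the percolation transition, bounded from both sides, together with a controlled formula for the volume fraction. Perturbation theory alone cannot give this, because the existence of an infinite cluster involves distances at which the interaction is no longer a small correction.

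In the variables of Ref. [4], the potential at the degeneracy temperature $\theta=(1-2\alpha^2/9\lambda)^{-1/2}$ is $\frac{\lambda}{4}X^2(X-X_+)^2$, with $X_+=2\alpha\theta/3\lambda$. Put $\phi=(X_+/2-X)/\sqrt\theta$ and take unit lattice spacing. The Boltzmann weight becomes

$$
\exp\Big[-\tfrac12\mathcal E(\phi)-g\sum_xU(\phi(x))\Big],\qquad \mathcal E(\phi)=\sum_{\langle xy\rangle}(\phi(x)-\phi(y))^2, \tag{1}
$$

where

$$
U(\phi)=\tfrac14(\phi^2-v^2)^2,\qquad g=\lambda\theta,\qquad v=\frac{\alpha\sqrt\theta}{3\lambda}. \tag{2}
$$

The simulations of Borrill and Gleiser (BG) [8], to which GHK fitted their model, have $g\simeq0.025$ and $v\simeq0.9$ near the transition. We therefore let $g\to0$ with $v$ bounded. We work on $\mathbb Z^d$ with $d\ge3$.

The system is prepared in the well $\phi=v$, so the opposite phase is the set $\{\phi<0\}$. Its mean volume fraction is $\gamma=\mathbb P(\phi(0)<0)$. The percolation level of a configuration is

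$$
b_c=\inf\{b:\ \{\phi<b\}\text{ has an infinite nearest-neighbor cluster}\}.
$$

The opposite phase percolates if $b_c<0$, and has only finite domains if $b_c>0$.

Two constants of the massless free field $\psi$, whose covariance is $(-\Delta)^{-1}$, enter the answer. One is the variance $G=\mathbb E\psi(0)^2$, equal to $0.2527\ldots$ for $d=3$. The other is the critical level $h_*$ for percolation of $\{\psi\ge h\}$, which is finite [9] and strictly positive [10]. We write $\Phi$ for the standard normal distribution function.

Our first result concerns the equilibrium state $\mu^+$ selected by a vanishing positive external field. *As $g\to0$, uniformly for bounded $v$,*

$$
\gamma_{\rm eq}=\Phi\Big(-\frac{m}{\sqrt G}\Big)+o(1),\qquad b_c=m-h_*+o(1),\qquad m=\sqrt{\max(v^2-3G,0)}. \tag{3}
$$

Statements about $b_c$ hold with probability one, with a deterministic bound on the error. For any $\varepsilon>0$, bounded $v$ and sufficiently small $g$, we obtain three regimes:

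i) For $v^2\ge3G+h_*^2+\varepsilon$, the symmetry is broken and every domain of the opposite phase is finite.

ii) For $3G+\varepsilon\le v^2\le3G+h_*^2-\varepsilon$, the opposite phase percolates, but $\gamma_{\rm eq}<1/2$ and the symmetry is still broken.

iii) For $v^2\le3G-\varepsilon$, the symmetry is restored, $\gamma_{\rm eq}=1/2$ exactly, and both phases percolate.

All of this follows from Eq. (3), except for the exact symmetry in iii), which we prove last.

Our second result concerns the overdamped Langevin dynamics

$$
d\phi_t=[\Delta\phi_t-gU'(\phi_t)]\,dt+\sqrt2\,d\beta_t,\qquad \phi_0\equiv v, \tag{4}
$$

where the $\beta_t(x)$ are independent Brownian motions. Put $\omega=3G-v^2$, and let $m(\tau)>0$ solve $m'=-m(m^2+\omega)$ with $m(0)=v$. Explicitly,

$$
m(\tau)^2=\frac{\omega v^2}{3Ge^{2\omega\tau}-v^2}. \tag{5}
$$

*At time $t=\tau/g$, uniformly for bounded $v$ and for $\tau$ in compact subsets of $(0,\infty)$,*

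$$
\gamma(t)=\Phi\Big(-\frac{m(\tau)}{\sqrt G}\Big)+O(g^{1/5}),\qquad b_c(t)=m(\tau)-h_*+o(1). \tag{6}
$$

For $h_*^2<v^2<3G+h_*^2$ and small $g$, the opposite phase therefore has only finite domains at any given $\tau<\tau_p$, and percolates at any given $\tau>\tau_p$, where

$$
\tau_p=\frac1{2\omega}\ln\frac{v^2(h_*^2+\omega)}{3Gh_*^2}. \tag{7}
$$

At $\omega=0$, Eqs. (5) and (7) are understood as limits.

We turn to the derivations. By compactness, it suffices to treat sequences $g\to0$ along which $v$ and $\tau$ converge. The letters $c$ and $C$ denote positive constants independent of $g$. We write $B(z,R)$ for the lattice cube with center $z$ and half-side $R$.

Both results rest on one coarse-graining criterion. Fix a small $\varepsilon>0$, and let $L$ be large. For $z\in L\mathbb Z^d$, call a configuration $f$ on $B(z,4L)$ *regular* if it has the following four properties.

a) The set $\{f\le-h_*+\varepsilon\}\cap B(z,L)$ has a cluster of diameter at least $L/5$.

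b) Any two clusters of $\{f\le-h_*+3\varepsilon\}\cap B(z,2L)$ of diameter at least $L/5$ are joined within $\{f\le-h_*+3\varepsilon\}\cap B(z,4L)$.

c) No path in $\{f\le-h_*-\varepsilon\}$ joins $B(z,L)$ to the boundary of $B(z,2L)$.

d) On each cube $B(z',L)$ with $z'\in L\mathbb Z^d$ and $|z'-z|_\infty\le L$, the mean of $f$ is at most $\varepsilon$ in modulus. Moreover, for every $b$, the fraction of that cube on which $f<b$ is within $\varepsilon$ of $\Phi(b/\sqrt G)$.

The free field is regular with probability tending to one as $L\to\infty$. For d) this is the ergodic theorem. For a)–c) it is the sharpness theorem of Duminil-Copin, Goswami, Rodriguez and Severo [11], applied to $-\psi$. For $h>h_*$, that theorem gives stretched-exponential decay in $R$ of the probability that $\{\psi\ge h\}$ joins the origin to distance $R$. For $h<h_*$, it states that, with probability tending to one, $\{\psi\ge h\}\cap B(0,R)$ has a cluster of diameter at least $R/5$, and all its clusters of diameter at least $R/10$ are joined in $\{\psi\ge h\}\cap B(0,2R)$.

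Now let $\phi$ be any translation-invariant random field, and let $M$ be a finite set of real numbers more than $4\varepsilon$ apart. Call $z$ *good, with label* $s\in M$, if

$$
\max_{B(z,4L)}|\phi-s-f|<\varepsilon
$$

for some regular $f$. Otherwise call $z$ *bad*. Suppose that, for every finite $S\subset L\mathbb Z^d$,

$$
\mathbb P(\text{all sites of }S\text{ are bad})\le\delta^{|S|}, \tag{8}
$$

where $\delta$ is smaller than a constant depending only on $d$. We claim that there is a random $s\in M$, invariant under translations by $L\mathbb Z^d$, such that

$$
|b_c-(s-h_*)|\le4\varepsilon,\qquad \sup_b\Big|\mathbb P(\phi(0)<b)-\mathbb E\,\Phi\Big(\frac{b-s}{\sqrt G}\Big)\Big|\le C(\varepsilon+\delta). \tag{9}
$$

The first step is the standard Peierls argument. Allow diagonal connections between bad sites. By Eq. (8), a connected set of $n$ bad sites contains or surrounds the origin with probability at most $(C\delta)^n$. The outer boundary of a finite bad cluster is connected [12] and consists of good sites. Hence there is a unique infinite cluster $\mathcal C$ of good sites, its complement has only finite components, and $\mathbb P(0\notin\mathcal C)\le C\delta$.

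If $z$ and $z'$ are neighboring good sites, then by d) the mean of $\phi$ on $B(z,L)$ is within $2\varepsilon$ of both labels. All sites of $\mathcal C$ thus have one label $s$. Applying d) on the event $0\in\mathcal C$ gives the second bound in Eq. (9).

By a), each $z\in\mathcal C$ supplies a connected set of diameter at least $L/5$ on which $\phi\le s-h_*+2\varepsilon$. The sets supplied by $z$ and by a neighbor both lie in $\{f\le-h_*+3\varepsilon\}\cap B(z,2L)$, where $f$ is the regular configuration at $z$. By b), they are joined in $\{\phi\le s-h_*+4\varepsilon\}$. Hence $b_c\le s-h_*+4\varepsilon$.

Conversely, every infinite self-avoiding path meets $B(z,L)$ for some $z\in\mathcal C$, and later leaves $B(z,2L)$. By c), it cannot stay in $\{\phi\le s-h_*-2\varepsilon\}$. This proves Eq. (9). Our task is now to establish Eq. (8), for each fixed $\varepsilon$, with $\delta\to0$ as $g\to0$.

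We begin with equilibrium, where a general potential costs no extra work. Let $U$ be any nonconstant polynomial that is bounded below. In Eq. (1) we allow polynomials $U_g$ of the same degree whose coefficients converge to those of $U$. After adding a constant, we may assume $U_g\ge0$. Define

$$
W(a)=\mathbb E\,U(a+\psi(0)),\qquad W_0=\min W,\qquad M=\{a:W(a)=W_0\}. \tag{10}
$$

For the double well, $W'(a)=a(a^2+\omega)$ and $M=\{\pm m\}$.

Let $\mu_N$ be the measure (1) on the torus of side $N$, and let $\mu$ be any limit of these measures along powers of two. Such limits exist. Indeed, integration by parts and translation invariance give $g\,\mathbb E[\phi(0)U_g'(\phi(0))]\le1$, which bounds the second moment uniformly in $N$. We shall prove Eq. (8) for the Gibbs state $\mu$.

Put $\kappa=\ln(1/g)$. Choose a power of two $\ell$, and then $L$, such that

$$
\kappa\le g\ell^d<2^d\kappa,\qquad L=\ell\lceil\kappa^2\rceil. \tag{11}
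$$

Since $d>2$, we have $g\ell^d\to\infty$, while $gL^2\kappa^q\to0$ for every $q$. The first property will pin the local mean of the field near $M$. The second will keep the fluctuations about that mean Gaussian.

Divide the lattice into cells $Q=y+\{0,\dots,\ell\}^d$, with $y\in\ell\mathbb Z^d$. Let $\langle f\rangle_Q$ be the average over $Q$, with each boundary site shared equally among the cells containing it. Put $O_Q(f)=\max_Q|f-\langle f\rangle_Q|$ and $\eta=\varepsilon/7$. Call $Q$ *atypical* if $O_Q(\phi)>\kappa$ or $\operatorname{dist}(\langle\phi\rangle_Q,M)>\eta$. We first show that, for small $g$ and any $k$ distinct cells,

$$
\mu(Q_1,\dots,Q_k\text{ are all atypical})\le g^{ck}. \tag{12}
$$

The use of block averages in a Peierls estimate goes back to Ref. [13].

Each of the two atypical events is invariant under the reflections of its cell. For such an event, the chessboard estimate [14] bounds the probability that it occurs in $k$ given cells of the torus by $p^{k/n}$. Here $n=(N/\ell)^d$ is the number of cells, and $p$ is the probability that the event occurs in all of them.

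To estimate $p$, write $\phi=a+\psi_N$, where $a$ is constant and $\psi_N$ has zero spatial mean. Then

$$
\mu_N(E)=\frac1{Z_N}\int da\;\mathbb E\Big[\mathbf 1_E\,e^{-g\sum_xU_g(a+\psi_N(x))}\Big], \tag{13}
$$

where the expectation is over the zero-mean free field on the torus. This field converges locally to $\psi$. Jensen's inequality therefore gives

$$
Z_N\ge\exp[-gN^d(W_0+o(1))]. \tag{14}
$$

In this part of the argument, $o(1)$ refers to $N\to\infty$ followed by $g\to0$.

Let $\mathcal E_Q$ be the part of $\mathcal E$ coming from the bonds of $Q$, so that $\sum_Q\mathcal E_Q\le2^d\mathcal E$. The Poincaré inequality and, for $d\ge3$, the Sobolev inequality give

$$
\big\langle(f-\langle f\rangle_Q)^2\big\rangle_Q\le C\ell^{2-d}\mathcal E_Q(f),\qquad O_Q(f)^2\le C\mathcal E_Q(f). \tag{15}
$$

We also use Gaussian concentration [15]. If $|F(f)-F(f')|^2\le\sigma^2\mathcal E(f-f')$ for all $f,f'$, then $\mathbb Ee^{u(F-\mathbb EF)}\le e^{u^2\sigma^2/2}$ for every real $u$.

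For the first event, take $F=\sum_QO_Q$. Equation (15) gives $\sigma^2\le Cn$. The bound on a maximum of Gaussian variables gives $\mathbb EF\le Cn\sqrt\kappa$. Hence $O_Q(\psi_N)>\kappa$ in every cell with probability at most $e^{-cn\kappa^2}$.

In Eq. (13), discard the potential at all sites but one. The integral over $a$ then contributes a factor independent of $N$. By Eqs. (11) and (14), $Z_N^{-1}\le e^{Cn\kappa}$. Therefore $\limsup_Np^{1/n}\le e^{-c\kappa^2+C\kappa}\le g$.

For the second event, let $U^K=\min(U,K)$ and $W^K(a)=\mathbb E\,U^K(a+\psi(0))$. As $K$ increases, $W^K$ increases to $W$ uniformly on bounded sets. Also, $W^K(a)\to K$ as $|a|\to\infty$. We can thus fix $K$ and $\zeta>0$ such that $W^K(a)\ge W_0+3\zeta$ whenever $\operatorname{dist}(a,M)\ge\eta$. Define

$$
D_Q(f)=\sup_a\big|\langle U^K(a+f-\langle f\rangle_Q)\rangle_Q-W^K(a)\big|.
$$

As $\ell\to\infty$, the mean $\langle\psi\rangle_Q$ tends to zero, and the empirical law of $\psi$ on $Q$ tends to the normal law of variance $G$. The functions $U^K(a+\cdot)$ are uniformly bounded and uniformly Lipschitz. It follows that $\mathbb ED_Q(\psi_N)=o(1)$.

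By Eq. (15), $|D_Q(f)-D_Q(f')|^2\le C\ell^{2-d}\mathcal E_Q(f-f')$. The functional $F=g\ell^d\sum_QD_Q$ therefore has

$$
\sigma^2\le Cg^2\ell^{2d}\ell^{2-d}n=C(g\ell^2)\,gN^d.
$$

Since $g\ell^2\to0$, concentration gives $\mathbb Ee^{F}\le\exp[o(1)\,gN^d]$.

If the second event occurs in every cell, then, because $\min(U_g,K)\to U^K$ uniformly,

$$
g\sum_xU_g(\phi(x))\ge gN^d\,(W_0+3\zeta-o(1))-F(\psi_N)+g\max(U_g(\phi(0))-K,0).
$$

The last term makes the integral over $a$ finite and independent of $N$. Equations (13) and (14) now give $\limsup_Np^{1/n}\le e^{-2\zeta g\ell^d}\le g^{2\zeta}$.

Both events are open sets, so the chessboard bounds pass to the limit $\mu$. Among $k$ atypical cells, at least half are atypical for the same reason. Summing over the at most $2^{k+1}$ choices proves Eq. (12).

We next show that a region of typical cells is very likely to be good. Let $A_z$ be the event that all cells in $B(z,8L)$ are typical. Let $\Lambda$ be the interior of that cube, and let $\xi$ denote the field on its boundary. We claim that, uniformly in $\xi$,

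$$
\mu(A_z\text{ occurs and }z\text{ is bad}\mid\xi)=o(1). \tag{16}
$$

On $A_z$ we have $|\phi|\le2\kappa$ throughout the cube, so we may assume $|\xi|\le2\kappa$. Let $H$ be the harmonic extension of $\xi$. Let $\tilde U$ agree with $U_g$ on $[-4\kappa,4\kappa]$ and continue along its tangent lines outside that interval. Then $|\tilde U'|\le C\kappa^q$, where $q=\deg U$. Denote by $\tilde\phi$ the equilibrium field in $\Lambda$ with potential $g\tilde U$ and boundary values $\xi$.

We compare $\tilde\phi$ with a free field by driving both with the same noise, a device familiar from interface models [16]. Run the stationary Langevin dynamics of $\tilde\phi$, and run the dynamics with no potential from the same initial and boundary data. Their difference solves $\partial_te=\Delta e-g\tilde U'(\tilde\phi)$ with zero data. The maximum principle gives $|e|\le CgL^2\kappa^q$ at all times. Letting $t\to\infty$ along a subsequence yields a coupling

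$$
\tilde\phi=H+\psi^\Lambda+e,\qquad\max|e|\le CgL^2\kappa^q=o(1), \tag{17}
$$

where $\psi^\Lambda$ is the free field with zero boundary values.

With probability $1-o(1)$, the field $\psi^\Lambda$ has three properties. First, $\max|\psi^\Lambda|\le\kappa$, since $\ln|\Lambda|\le C\kappa$. Second, all its cell averages are at most $\eta$ in modulus, since there are $O(\kappa^{2d})$ of them and each has variance $O(\ell^{2-d})$. Third, on $B(z,4L)$ it is within $\eta$ of a regular configuration. To see the last point, add an independent Gaussian field, harmonic in $\Lambda$, to obtain $\psi$. The added field has variance $O(L^{2-d})$ on $B(z,4L)$, so its maximum there tends to zero in probability.

By the first property, $\max|\tilde\phi|\le4\kappa$ with probability at least $1/2$. Conditioned on this bound, $\tilde\phi$ and $\phi$ have the same law, and $A_z$ implies the bound. The probability in Eq. (16) is therefore at most twice the corresponding probability for $\tilde\phi$.

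Suppose that the three properties hold and that $\tilde\phi\in A_z$. By Eq. (17), each cell average of $H$ is within $3\eta$ of $M$. The interior gradient estimate for harmonic functions gives $|\nabla H|\le C\kappa/L$ on $B(z,4L)$. There $H$ varies by at most $C/\kappa$ across a cell, so it stays within $4\eta$ of a single $s\in M$. By Eq. (17), $\tilde\phi-s$ is then within $6\eta<\varepsilon$ of a regular configuration, and $z$ is good. This proves Eq. (16).

Given $S$, select $k\ge17^{-d}|S|$ of its sites whose cubes $B(z,8L)$ are disjoint. By Eq. (12), $A_z$ fails at $j$ specified sites of this selection with probability at most $\delta_1^j$, where $\delta_1=(16L/\ell)^dg^c\to0$. By the Markov property, the event in Eq. (16) occurs at $j$ specified sites with probability at most $\delta_2^j$, where $\delta_2\to0$. All $k$ sites are therefore bad with probability at most $2^k(\delta_1^{k/2}+\delta_2^{k/2})$. This is Eq. (8) with $\delta\to0$.

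We have proved the following. *For every confining polynomial potential and every periodic limit state, there is a random global minimizer $s$ of $W$ such that, uniformly in $b$,*

$$
b_c=s-h_*+o(1),\qquad \mu(\phi(0)<b)=\mathbb E\,\Phi\big((b-s)/\sqrt G\big)+o(1). \tag{18}
$$

For the quartic well, Gunaratnam, Panagiotis, Panis and Severo proved that every tempered translation-invariant Gibbs state is a mixture of $\mu^+$ and its mirror image $\mu^-$ [17]. They also showed that these two states are mixing and that $\mu^+$ stochastically dominates $\mu^-$. Our state $\mu$ is even, and it is tempered because its second moment is finite. Hence $\mu=\frac12(\mu^++\mu^-)$, and $\mu^+$ satisfies Eq. (8) with $2\delta$ in place of $\delta$. Under $\mu^+$, mixing makes the label $s$ deterministic. Domination gives $\mu^+(\phi(0)<0)\le1/2$, which by Eq. (9) forces $s=m$. This proves Eq. (3).

Before treating the dynamics, we compare Eq. (3) with the published data for $\alpha=0.065$. The condition $v^2=3G$ gives $\lambda_c\simeq0.0251$, and BG found $\lambda_c\simeq0.025$. At $\lambda=0.024$ the limiting formula gives $\gamma_{\rm eq}\simeq0.295$, and BG found about $0.28$.

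The fraction at percolation tends to $\Phi(-h_*/\sqrt G)$, the critical density of the free field. Marinov and Lebowitz estimated this density numerically as about $0.16$ [18], roughly half the value assumed by GHK. With their estimate, the percolation point is $\lambda_p\simeq0.022$. These numbers are evaluations of the limiting formulas; we have not bounded the error at this particular $g$.

We now derive Eq. (6). We use the standard facts that the Langevin equation has a unique solution of polynomial growth in space, and that tempered Gibbs states are stationary for it [19]. Let $P_t=e^{t\Delta}$, with kernel $p_t(x,y)\le C(1+t)^{-d/2}$. Whenever two values of the force are subtracted, we write

$$
U'(x)-U'(y)=\Gamma\,(x-y),\qquad \Gamma=x^2+xy+y^2-v^2\ge3\Big(\frac{x+y}2\Big)^2-v^2. \tag{19}
$$

Since $\Gamma\ge-v^2$, the Feynman–Kac formula bounds the propagator of $\partial_t-\Delta+g\Gamma$ over a time $t$ by $e^{gv^2t}p_t$.

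As in Ref. [20], we subtract the linear solution $\psi_t=\sqrt2\int_0^tP_{t-u}\,d\beta_u$. Its variance $G_t$ and its covariance satisfy

$$
0\le G-G_t\le C(1+t)^{-1/2},\qquad \mathbb E\,\psi_t(x)\psi_u(y)=\int_{|t-u|}^{t+u}p_r(x,y)\,dr\le C(1+|t-u|)^{-1/2}. \tag{20}
$$

Fix $T$, and let $t\le T/g$. With $m_t=m(gt)$, define

$$
F_t=U'(m_t+\psi_t)-W'(m_t),\qquad w_t=-g\int_0^tP_{t-u}F_u\,du .
$$

The mean of $F_t(x)$ is $3m_t(G_t-G)$. By Wick's theorem and Eq. (20), the covariance of $F_t(x)$ and $F_u(y)$ is at most $C(1+|t-u|)^{-1/2}$. Hence $\mathbb E\,w_t(x)^2\le Cg^2(t+t^{3/2})\le Cg^{1/2}$. Since $w_t(x)$ is a polynomial of degree three in the noise, hypercontractivity gives $\|w_t(x)\|_p\le C_pg^{1/4}$ for every finite $p$.

The remainder $r_t=\phi_t-m_t-\psi_t-w_t$ starts from zero. Because $\dot m_t=-gW'(m_t)$, it obeys

$$
\partial_tr=\Delta r-g\Gamma r-g\,[U'(m_t+\psi_t+w_t)-U'(m_t+\psi_t)].
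$$

By Hölder's inequality, the bracket has $L^p$ norm at most $C_pg^{1/4}$. The propagator bound gives the same estimate for $r_t(x)$, so

$$
\|\phi_t(x)-m(gt)-\psi_t(x)\|_p\le C_pg^{1/4},\qquad t\le T/g. \tag{21}
$$

Taking $p=4$, this difference exceeds $g^{1/5}$ with probability at most $Cg^{1/5}$. At $t=\tau/g$ we also have $G_t=G-O(g^{1/2})$. This proves the formula for $\gamma(t)$ in Eq. (6).

For the percolation level we verify Eq. (8) at $t=\tau/g$, now with $L=\lceil g^{-2}\rceil$. The set $M$ consists of one point $s$, the limiting value of $m(\tau)$. Let $Y_z$ be the distance in the maximum norm from $\phi_t-s$ to the regular configurations on $B(z,4L)$, truncated at $1$. A bad site has $Y_z\ge\varepsilon$.

If $\psi'$ is an independent free field, then $\psi_t+P_t\psi'$ is a free field, and $\|P_t\psi'(x)\|_p\le C_pg^{1/4}$. Apply this bound and Eq. (21), with $p>8d$, at the $O(g^{-2d})$ sites of the cube. It follows that $Y_z\to0$ in probability, and hence in every $L^p$.

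It remains to control the dependence between cubes. Add a drift $k_u(y)$ to the Brownian motions at sites outside $B(z,(4+j)L)$, where $j\ge1$. By the propagator bound and the Cauchy–Schwarz inequality, the value of $\phi_t(x)$ at $x\in B(z,4L)$ changes by at most

$$
C\Big(\int_0^t\sum_{|y-x|_\infty>jL}p_u(x,y)^2\,du\Big)^{1/2}\|k\|_{L^2}\le e^{-jL/4}\|k\|_{L^2}.
$$

The last inequality holds for small $g$, because the random walk makes $jL$ jumps by time $t$ with probability at most $e^{Ct-jL}$, and $t\ll L$. The same Lipschitz bound holds for $Y_z$.

Let $Y_{z,j}$ be the conditional expectation of $Y_z$ given the noise in $B(z,(4+j)L)$. Put $Y_{z,0}=0$ and $I_{z,j}=Y_{z,j}-Y_{z,j-1}$, so that $Y_z=\sum_{j\ge1}I_{z,j}$. Gaussian concentration gives

$$
\|I_{z,1}\|_p\le\|Y_0\|_p,\qquad\|I_{z,j}\|_p\le C\sqrt p\;e^{-(j-1)L/4}\quad(j\ge2).
$$

We now use Finner's form of Hölder's inequality [21]. For functions $f_z$ of independent variables, it states that $\mathbb E\prod_z|f_z|\le\prod_z\|f_z\|_{q_z}$, provided that, for each variable, the sum of $1/q_z$ over the functions depending on it is at most one.

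Assign to $I_{z,j}$ the exponent $q_j=C_1j^{d+1}$. This function depends on the noise at $y$ only if $j\ge|z-y|_\infty/L-4$. For any choice of indices $(j_z)$, the relevant sum is therefore at most

$$
C_1^{-1}\sum_{z\in L\mathbb Z^d}\max\big(1,|z-y|_\infty/L-4\big)^{-d-1},
$$

which is at most one for a suitable $C_1=C_1(d)$. Expanding the product gives

$$
\mathbb E\prod_{z\in S}Y_z\le\Big(\sum_{j\ge1}\|I_{0,j}\|_{q_j}\Big)^{|S|}.
$$

The sum on the right tends to zero with $g$. Markov's inequality gives Eq. (8), and Eq. (9) completes the proof of Eq. (6).

Finally, we prove that the symmetry is restored exactly in regime iii), and bound the relaxation time there. Let $\phi$ and $\phi'$ be two solutions with the same noise, started from jointly translation-invariant, integrable data. We claim that, for $\omega\ge2\varepsilon$ and small $g$,

$$
\mathbb E|\phi_t(0)-\phi_t'(0)|\le Ce^{-(\omega-\varepsilon)gt}\;\mathbb E|\phi_0(0)-\phi_0'(0)|\qquad\text{for all }t\ge0. \tag{22}
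$$

We first need a moment bound that does not depend on the initial data. For $y\ge0$ we have $U'(y+\psi)\ge y^3/8-C(1+|\psi|^3)$. Consequently

$$
\frac2{\sqrt{gt}}+Cg\int_0^tP_{t-u}\,(1+|\psi_u|^3)\,du
$$

is a supersolution of the equation for $\phi_t-\psi_t$, and it is infinite at $t=0$. Its negative is a subsolution. The comparison principle gives $\|\phi_t(x)\|_3\le C(gt)^{-1/2}$ for $t\le1/g$, whatever the initial data.

Choose $J$ and $R$ so large that $3\,\mathbb E\min(\psi_R(0)^2,J)\ge3G-\varepsilon/4$. Put $\bar\phi=(\phi+\phi')/2$. By Eq. (19), the coefficient $\Gamma$ in the equation for $\phi-\phi'$ is at least $\tilde\Gamma=3\min(\bar\phi^2,J)-v^2$.

Condition on the initial data, fix a small $\rho>0$, and let $\rho^2/g\le u\le\rho/g$. By Duhamel's formula, $\bar\phi_u(x)$ is the sum of three terms: $P_R\bar\phi_{u-R}(x)$, an independent Gaussian variable of variance $G_R$, and an error whose mean modulus is at most $C_\rho gR$. Shifting a centered Gaussian variable can only increase the mean of $\min(x^2,J)$. Hence $\mathbb E\tilde\Gamma_u(x)\ge\omega-\varepsilon/2$ for small $g$.

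Since $\tilde\Gamma$ is bounded, every lattice path $X$ that is independent of the noise satisfies

$$
\mathbb E\exp\Big[-g\int_0^{\rho/g}\tilde\Gamma_u(X_u)\,du\Big]\le1-\rho(\omega-\varepsilon/2)+C\rho^2\le e^{-\rho(\omega-\varepsilon)}, \tag{23}
$$

provided that $\rho$ was chosen small enough.

At $t=\rho/g$, the Feynman–Kac formula gives

$$
|\phi_t(x)-\phi'_t(x)|\le\sum_y|\phi_0(y)-\phi_0'(y)|\,\mathcal K(y,x).
$$

Here $\mathcal K(y,x)$ is the expectation of the exponential in Eq. (23) over a random walk started at $y$, restricted to the event $X_t=x$. By translation invariance, the mean of the right side equals $\mathbb E\big[|\phi_0(0)-\phi_0'(0)|\sum_x\mathcal K(0,x)\big]$. Equation (23) bounds the conditional mean of this last sum. Iterating over intervals of length $\rho/g$, and using the propagator bound on the final incomplete interval, proves Eq. (22).

Starting the two solutions from the stationary states $\mu^+$ and $\mu^-$ shows that these states coincide. Since $\varepsilon$ is arbitrary, this completes iii). Starting them from $v$ and $-v$ shows that the magnetization in Eq. (4) decays at least as fast as $e^{-(\omega-\varepsilon)gt}$.

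We conclude that, at weak coupling, the opposite phase percolates when the order parameter falls to $h_*$, whereas the symmetry is restored when it falls to zero. For the quartic well these events are separated by an interval in $v^2$ whose length tends to $h_*^2>0$. Their identification in Ref. [4] therefore fails for the weakly coupled lattice model. Equation (18) also shows when the two thresholds do merge as $g\to0$: the minimizer of $W$ must jump to zero from a value of at least $h_*$, as it can for a sextic potential.

Our arguments give no numerical value for how small $g$ must be, and they do not reach the Ising limit $g\to\infty$. The dynamical results concern overdamped motion, and in the broken phase they cover times of order $1/g$. The equilibrium results do not depend on the form of the dynamics.

&nbsp;

[1] A. Coniglio, C. R. Nappi, F. Peruggi and L. Russo, Commun. Math. Phys. **51**, 315 (1976).

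[2] H. Müller-Krumbhaar, Phys. Lett. A **50**, 27 (1974); J. Zhu, T. Chen, Z. Li, S. Fang and Y. Deng, arXiv:2604.05772.

[3] M. Aizenman, J. Bricmont and J. L. Lebowitz, J. Stat. Phys. **49**, 859 (1987); J. Jiang and S. Lang, arXiv:2609.29806.

[4] M. Gleiser, A. F. Heckler and E. W. Kolb, *Modeling Thermal Fluctuations: Phase Mixing and Percolation*, FERMILAB-Pub-95-374-A (1995).

[5] M. Gleiser, R. C. Howell and R. O. Ramos, Phys. Rev. E **65**, 036113 (2002).

[6] C. J. Gagne and M. Gleiser, arXiv:cond-mat/9910178.

[7] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); D. C. Brydges, J. Fröhlich and A. D. Sokal, *ibid.* **91**, 141 (1983).

[8] J. Borrill and M. Gleiser, arXiv:hep-ph/9410235.

[9] J. Bricmont, J. L. Lebowitz and C. Maes, J. Stat. Phys. **48**, 1249 (1987); P.-F. Rodriguez and A.-S. Sznitman, arXiv:1202.5172.

[10] A. Drewitz, A. Prévost and P.-F. Rodriguez, arXiv:1708.03285.

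[11] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo, arXiv:2002.07735, Theorem 1.1. Their field is $\sqrt{2d}$ times ours.

[12] J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields **104**, 467 (1996); Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[13] J. Glimm, A. Jaffe and T. Spencer, Commun. Math. Phys. **45**, 203 (1975).

[14] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[15] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[16] T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997).

[17] T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo, arXiv:2211.00319.

[18] V. I. Marinov and J. L. Lebowitz, arXiv:cond-mat/0601108.

[19] H. Doss and G. Royer, Z. Wahrsch. Verw. Gebiete **46**, 107 (1978); T. Shiga and A. Shimizu, J. Math. Kyoto Univ. **20**, 395 (1980).

[20] G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003).

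[21] H. Finner, Ann. Probab. **20**, 1893 (1992).
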